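\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Q}{Q}
\DeclareMathOperator{\GQ}{GQ}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Odd}{Odd}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\qtr}{qtr}
\DeclareMathOperator{\qet}{qet}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\cpr}{cpr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ct}{ct}
\newtheorem*{Main}{Main Theorem}
\newtheorem*{Theorem}{Theorem}
\newtheorem*{Proposition}{Proposition}
\newtheorem*{Lemma}{Lemma}
\newtheorem*{Corollary}{Corollary}
\newcommand{\ssec}{\subsection*}

\begin{document}

\title[Invariant functions on queer and odd supermatrices]{Invariant functions on queer and odd supermatrices with arbitrary spectrum}
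\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shander expressed the invariants of queer $n\times n$ matrices and of odd $n|n$ matrices in general position through $n$ odd traces and the $n$ rational coefficients of a linear recurrence for these traces. We describe the holomorphic invariants without general position, and for odd matrices of every format $p|q$, by means of a recurrence with explicit polynomial coefficients.

Its order is $n(n+1)/2$ on $\Q(n)$ and $pq$ on $\Odd(p|q)$, and both orders are the least possible. On $\Q(n)$ we also find the least order near every single matrix.
\end{abstract}

\maketitle

\section*{Introduction}

\ssec{Problem formulation}
Let $M$ be the superspace $\Q(n)$ of queer matrices or the superspace $\Odd(p|q)$ of odd matrices, $p\ge q\ge1$. A supergroup $G$ acts on $M$ by conjugation. We use the following notation throughout:
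$$
\begin{array}{c|c|c|c|c|c}
M&G&\tau_k(A)&l&d&N\\ \hline
\Q(n)&\GQ(n)&k^{-1}\qtr A^k&n&0&n(n+1)/2\\
\Odd(p|q)&\GL(p|q)&(2k-1)^{-1}\str A^{2k-1}&q&p-q&pq
\end{array}
$$
The invariants $\tau_k$ are odd, so finitely many of them generate only a finite-dimensional algebra. To express all invariants through finitely many functions, one adjoins the even, non-invariant coefficients of a \emph{recurrence of order $m$}:
\begin{equation}
\tau_{k+m}=s_1\tau_{k+m-1}+\dots+s_m\tau_k\qquad\text{for all }k>d.\tag{R}
\end{equation}

This idea is due to Shander \cite{Sh}. He works on the open subset of $\Q(n)$ or $\Odd(n|n)$ where the eigenvalues are distinct (and, in the odd case, non-zero). There he proves that (R) has a rational solution with $m=n$, identifies the invariants with certain symmetric functions on an open subset of $\C^{n|n}$, and expresses them through $s_1,\dots,s_n,\tau_1,\dots,\tau_n$ \cite[Theorems 4.2 and 4.4]{Sh}. His $s_i$ come from a cohomology vanishing theorem and are not explicit. He shows that for $n>1$ they cannot be polynomials.

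We ask what replaces this theorem on the whole of $M$, and how large $m$ has to be.

\ssec{Related results}
The \emph{polynomial} invariants are generated by the infinite family $\tau_k$; this follows from the work of Sergeev and of Berele and Regev \cite{S1,S2,BR}. For \emph{even} supermatrices, recurrences between invariants were studied by Khudaverdian and Voronov \cite{KV}, and a holomorphic restriction theorem is given in \cite{HK}.

Sergeev \cite[\S1.5]{S2} showed that $\qet Y$ becomes a polynomial when multiplied by $n$ queer traces of powers of a product $HY$. Our construction of the $s_i$ on $\Q(n)$ is an application of this fact. It produces an element of a queer determinantal ideal. Such ideals were described by Nagpal, Sam and Snowden \cite{NSS}, and explicit highest weight vectors in the coordinate ring of $\Q(n)$ are given in \cite{BCWW}.

\ssec{Our result}
For an open $S_l$-stable set $\Omega\subset\C^l$, let $M_\Omega\subset M$ consist of the matrices with spectrum in $\Omega$ (see 1.2). For a complex $n\times n$ matrix $X$ with centralizer $\mathfrak z(X)\subset\mathfrak{gl}(n)$, put
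$$
N(X)=\tfrac12\bigl(n+\dim\mathfrak z(X)\bigr).
$$

\begin{Main}
$1)$ On $M$ there is a recurrence of order $N$ with explicit polynomial coefficients $s_1,\dots,s_N$. There is no recurrence of smaller order, even with coefficients that are only holomorphic near $0$.

$2)$ On $\Q(n)$, the least order of a recurrence holomorphic near $X$ is $N(X)$. This is also the least number of generators of the ideal $(\tau_1,\tau_2,\dots)$ in the local ring at $X$.

$3)$ For every $\Omega$, the algebra of holomorphic invariants on $M_\Omega$ is isomorphic to the tensor product of the Grassmann algebra on $d$ generators and the algebra of symmetric holomorphic functions $h(a,\beta)$ on $\Omega\times\C^{0|l}$ such that $\beta_i\,\partial h/\partial a_i=0$ for all $i$.

$4)$ Near every point of $M_\Omega$, each invariant is a holomorphic function of $s_1,\dots,s_N,\tau_1,\dots,\tau_{N+d}$. For an invariant defined on all of $M$, one entire function serves at all points.
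\end{Main}

In \S1 we collect the facts we use. Parts 1) and 2) are proved in \S2 for $\Q(n)$ and in \S3 for $\Odd(p|q)$. The lower bound $pq$ is the hardest step, and its proof is quite different from that for $\Q(n)$. Parts 3) and 4) are proved in \S4. Examples are in \S5.

\section*{\S1. Background}

\ssec{1.1}
Matrices have entries in a supercommutative $\C$-superalgebra $\Lambda$ and are multiplied in the ordinary way. Unless stated otherwise, $\Lambda$ is a Grassmann algebra, and $\cpr:\Lambda\to\C$ is reduction modulo nilpotents. Functions are holomorphic. A function is determined by its values at the points $A$ for which $\cpr A$ lies in a given dense open set.

The points of $\Q(n)$ are all $n\times n$ matrices $X+\xi$, where $X$ has even entries and $\xi$ has odd entries. The invertible ones form $\GQ(n)$. One sets
$$
\qtr(X+\xi)=\tr\xi,\qquad \qet(X+\xi)=\sum_{j\text{ odd}}\tfrac1j\tr(X^{-1}\xi)^j .
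$$
We have $\qet(AA')=\qet A+\qet A'$, and $\qet(1+A)=\qtr\log(1+A)$ for small $A$; see \cite{BL} and \cite[\S\S1.1, 5.1]{Sh}.

Every $K\in\Q(p+q)$ is uniquely a sum $K_++K_-$ of an even supermatrix $K_+\in\Ev(p|q)$ and an odd supermatrix $K_-\in\Odd(p|q)$. This is a $\mathbb Z/2$-grading of the matrix algebra. We write odd supermatrices as
$$
A=\begin{pmatrix}\sigma&B\\ C&\delta\end{pmatrix},
$$
where $B,C$ have even entries and $\sigma,\delta$ have odd entries. For such $A$ we have $\str A^{2j}=\qtr A^{2j}=0$ and $\qtr A^{2j-1}=\str A^{2j-1}$. Hence, as power series,
\begin{equation}
\Ber(1-A^2)=1,\qquad \qet(1+A)=\sum_{k\ge1}\tau_k(A).\tag{1.1}
\end{equation}
The formula for $\qet$ shows that it vanishes on complex matrices and on $\GL(p|q)$.

\ssec{1.2}
The \emph{spectrum} of $A\in M$ is the unordered $l$-tuple of eigenvalues of $\cpr A$ in the queer case, and of $\cpr CB$ in the odd case. The \emph{normal form} $\iota(a,\alpha,\xi)$ is $\diag(a_i+\alpha_i)$ in the queer case. In the odd case it is the direct sum of the $1|1$ blocks $\left(\begin{smallmatrix}\alpha_i&a_i\\1&0\end{smallmatrix}\right)$, $1\le i\le q$, and a block $\xi\in\Odd(d|0)$. By \cite[Theorem 1.3]{Sh}, a matrix whose spectrum consists of distinct non-zero numbers is conjugate to a normal form. In particular, $\iota^*$ is injective on invariants on any $M_\Omega$.

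Put $\theta_k=(2k-1)^{-1}\tr\xi^{2k-1}$. It is classical that $\theta_k=0$ for $k>d$, and that the $\GL(d)$-invariant functions of $\xi$ form the Grassmann algebra on $\theta_1,\dots,\theta_d$; see \cite{Ko}. By \cite[\S2.2]{Sh},
$$
\iota^*\tau_k=\theta_k+\sum_i\alpha_ia_i^{k-1}.
$$
We use the generating function
\begin{equation}
T(z)=\sum_{k\ge1}\tau_{d+k}z^{-k},\qquad \iota^*T(z)=\sum_{i=1}^l\frac{a_i^d\alpha_i}{z-a_i}.\tag{1.2}
\end{equation}
Condition (R) says that $PT$ is a polynomial in $z$, where $P=z^m-s_1z^{m-1}-\dots-s_m$. We then call $P$ a \emph{denominator}.

\ssec{1.3}
We need the following facts from representation theory. For (A) and (B) see \cite{S1,BR} and \cite[Chapters 3 and 5]{CW}; for (C) see \cite[III.8]{M} and \cite{St}. Schur functions are denoted by $\mathsf s_\mu$, Schur $P$-functions by $\mathsf P_\lambda$, and Littlewood--Richardson coefficients by $c^\mu_{\kappa\nu}$.

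(A) Let $V=\C^{p|q}$. The $\GL(p|q)$-module $V^{\otimes j}$ is semisimple, and its commutant is spanned by $S_j$. Its simple summands $V_\mu$ correspond to the partitions $\mu$ of $j$ with $\mu_{p+1}\le q$. Their characters are the hook Schur functions $\mathsf s_\mu(x|y)$. If $\cE_\mu$ is the space of matrix coefficients of $V_\mu$, then $\C[\Ev(p|q)]=\bigoplus\cE_\mu$. The $\cE_\mu$ are pairwise non-isomorphic simple modules under left and right translations. The product $\cE_\kappa\cE_\nu$ is the sum of the $\cE_\mu$ with $c^\mu_{\kappa\nu}\ne0$.

(B) In the same way, $\C[\Q(n)]=\bigoplus\mathcal Q_\lambda$ is multiplicity free under $\GQ(n)\times\GQ(n)$. Here $\lambda$ runs over strict partitions with at most $n$ parts. The simple summand $\mathcal Q_\lambda$ consists of the matrix coefficients of a submodule $W_\lambda\subset(\C^{n|n})^{\otimes|\lambda|}$, whose character is a positive multiple of $\mathsf P_\lambda$.

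(C) Each $\mathsf P_\lambda$ is a polynomial in the odd power sums and a non-negative combination of Schur functions. The product $\mathsf P_\lambda\mathsf s_1$ is the sum of the $\mathsf P_{\lambda'}$ over strict $\lambda'$ obtained from $\lambda$ by adding a box. For the staircase $\rho_n=(n,n-1,\dots,1)$ one has $\mathsf P_{\rho_n}=\mathsf s_{\rho_n}$.

\section*{\S2. Recurrences on $\Q(n)$}

\ssec{2.1}
Put $\chi=\tau_1\cdots\tau_n$ and $H=\diag(y_i+\eta_i)$, with $y_i$ even and $\eta_i$ odd. Let $D(A)$ be the coefficient of $\eta_1\cdots\eta_n\,y_2y_3^2\cdots y_n^{n-1}$ in $\chi(HA)$.

\begin{Lemma}
The polynomial $D$ is even and homogeneous of degree $i$ in the $i$-th row, $D(1)=1$, and $D\cdot\qet$ is a polynomial. Consequently
\begin{equation}
P(z)=D(z-A)\tag{2.1}
\end{equation}
is a denominator of degree $n(n+1)/2$.
\end{Lemma}

\begin{proof}
Parity and homogeneity are clear from the definition. We have $\chi(H)=\det(y_i^{k-1})\,\eta_1\cdots\eta_n$ and $\qet H=\sum\eta_i/y_i$. So $D(1)=1$, and the invariant $\chi\cdot\qet$ is zero. Evaluating it at $HA$ gives Sergeev's polynomiality:
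$$
\chi(HA)\qet A=-\chi(HA)\sum\eta_i/y_i .
$$
Comparing coefficients, we see that $D\cdot\qet$ is a polynomial. Finally, $T(z)=-\qet(z-A)$.
\end{proof}

\ssec{2.2}
Let $X$ be a complex matrix, $\cO_X$ the ring of germs at $X$, and $\mathfrak m$ its maximal ideal. Let $e_1,\dots,e_n\in\C[z]$ be the monic invariant factors of $z-X$, ordered so that $e_{i+1}$ divides $e_i$. Put
$$
\Pi_X(z)=e_1e_2^2\cdots e_n^n .
$$
The Frobenius formula $\dim\mathfrak z(X)=\sum(2i-1)\deg e_i$ gives $\deg\Pi_X=N(X)$.

\begin{Lemma}
There is a denominator of degree $N(X)$ in $\cO_X[z]$.
\end{Lemma}

\begin{proof}
Let $\mathfrak a\subset\cO_X[z]$ be the ideal of all $F$ such that $FT$ is a polynomial in $z$. It contains the monic polynomial (2.1), so $\cO_X[z]/\mathfrak a$ is a finite $\cO_X$-module. Choose $U_1,U_2\in\GL(n;\C[z])$ with $U_1(z-X)U_2=\diag(e_i)$. Since $\qet U_i=0$, the ideal $\mathfrak a$ contains $D(U_1(z-A)U_2)$. The value of this polynomial at $A=X$ is $\Pi_X$.

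By Nakayama's lemma, the powers $z^k$ with $k<N(X)$ generate $\cO_X[z]/\mathfrak a$. So $\mathfrak a$ contains a monic polynomial of degree $N(X)$, and we take its even part.
\end{proof}

\ssec{2.3}
The lower bound rests on a property of idempotents of rank one.

\begin{Lemma}
Let $f$ be a polynomial of degree less than $r$ on $\Q(r)$. Suppose that $f(vw)=0$ for every column $v$ with last entry $1$ and every row $w$ with $wv=1$. Then $f(0)=0$.
\end{Lemma}

\begin{proof}
Rescaling $v$ and $w$ shows that the last entry of $v$ need only be invertible. Hence $f(hvwh^{-1})=0$ for generic, and so for all, $h\in\GL(r;\C)$. After averaging over the unitary group we may assume that $f$ is $\GL(r;\C)$-invariant. By classical invariant theory, $f$ is then a polynomial in the traces of words in the even part $X$ and the odd part $\xi$ of the matrix.

Let $\epsilon$ be a column and $\eta$ a row, each of $r-1$ independent odd variables. Put $y=\eta\epsilon$, so that $y^{r-1}\ne0=y^r$. For $v=\binom\epsilon1$ and $w=(\eta,x)$ with $x$ even, the matrix $vw$ has parts
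$$
X=\begin{pmatrix}\epsilon\eta&0\\0&x\end{pmatrix},\qquad
\xi=\begin{pmatrix}0&x\epsilon\\ \eta&0\end{pmatrix}.
$$
We have $\tr(\epsilon\eta)^j=-y^j$. So the trace of a word of length $j\ge1$ is zero if $\xi$ occurs an odd number of times, and otherwise has the form $x^iy^{j-i}-x^{j-i}y^i$. Therefore
$$
f(vw)=f(0)+(x-y)g(x,y),\qquad \deg g\le r-2 .
$$
For $x=1-y$ we have $wv=1$, so $f(0)+(1-2y)g(1-y,y)=0$. The powers $1,y,\dots,y^{r-1}$ are linearly independent, so this is an identity of polynomials in $y$. Now put $y=1/2$.
\end{proof}

\ssec{2.4}
For use in 4.3 we prove the next statement on any space $\Q(n_1)\times\dots\times\Q(n_t)$ of block-diagonal matrices. For $X=(X_1,\dots,X_t)$ we put $\Pi_X=\prod\Pi_{X_i}$. A \emph{relation at $X$} is a polynomial $F=\sum F_kz^k\in\cO_X[z]$ with $\sum F_k\tau_{k+1}=0$. In other words, $FT$ has zero residue at infinity.

\begin{Proposition}
If $F$ is a relation at $X$, then $\Pi_X$ divides $F(z,X)$.
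\end{Proposition}

\begin{proof}
Shifting $z$ and $A$ by the same scalar preserves $T$. So it suffices to show that $z^\nu$ divides $F(z,X)$, where $\nu=\nu(X)$ is the multiplicity of $0$ as a root of $\Pi_X$. We use induction on $\nu$, for all $X$ and $F$ at once.

Let $\nu>0$, and put $X$ in Jordan form. Choose a singular block of $X$. Let $\lambda_1\ge\dots\ge\lambda_r$ be the sizes of its nilpotent cells; they contribute $\sum i\lambda_i$ to $\nu$. Let $v_1,\dots,v_r$ be the basis vectors of these cells killed by $X$. Embed $\Q(r)$ in the rows and columns of these vectors.

Take $E=vw\in\Q(r)$ as in Lemma 2.3, with $v=v_r+\sum_{i<r}v_i\epsilon_i$ and $\epsilon_i\in\Lambda$. Let $a\ne0$ be a small complex number. Since the $r$-th cell is the shortest, there are complex matrices $\phi_i$ commuting with $X$ that map the $r$-th cell into the $i$-th, send $v_r$ to $v_i$, and kill the other cells. Conjugate $X+aE$ by $1+\sum_{i<r}\phi_i\epsilon_i$, and list $v_r$ first in the basis. The result is
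$$
\begin{pmatrix}a&*\\0&X'\end{pmatrix},
$$
where $X'$ is the complex matrix induced by $X$ modulo $v_r$. As $a$ is not an eigenvalue of $X'$, a further conjugation removes the entries $*$. Thus
$$
X+aE=gX_ag^{-1},\qquad X_a=\diag(a,X'),\qquad \nu(X_a)=\nu-r .
$$

Now $F(z,gAg^{-1})$ is a $\Lambda$-linear combination of relations at $X_a$. By induction, $z^{\nu-r}$ divides $F(z,X+aE)$. Letting $a\to0$, we get $F_k(X)=0$ for $k<\nu-r$.

Next evaluate the same relation at $A=\diag(a+\alpha,X')$, where $\alpha$ is a new odd variable. There $\tau_{k+1}=\alpha a^k$, so $F(a,X+aE)=0$. Together with the divisibility this gives
$$
\sum_{k\ge0}a^kF_{\nu-r+k}(X+aE)=0 .
$$
The coefficient of $a^j$ on the left is a polynomial in $E$ of degree at most $j$, with constant term $F_{\nu-r+j}(X)$. By Lemma 2.3 this constant term vanishes for $j<r$.
\end{proof}

\ssec{2.5}
Let $J\subset\cO_X$ be the ideal generated by all the $\tau_k$ on $\Q(n)$.

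\begin{Theorem}
The classes of $\tau_1,\dots,\tau_{N(X)}$ form a basis of $J/\mathfrak mJ$, and $N(X)$ is the least order of a recurrence near $X$.
\end{Theorem}

\begin{proof}
A recurrence of order $m$ shows that $\tau_1,\dots,\tau_m$ generate $J$, and Lemma 2.2 gives one with $m=N(X)$. If $\sum c_k\tau_{k+1}\in\mathfrak mJ$ with $c_k\in\C$, then $\sum c_kz^k$ is the value at $X$ of a relation. By Proposition 2.4 it is zero or has degree at least $N(X)$.
\end{proof}

Since $N(0)=n(n+1)/2$, parts 1) and 2) of the Main Theorem hold for $\Q(n)$.

\section*{\S3. Recurrences on $\Odd(p|q)$}

\ssec{3.1}
The block $\sigma^2+BC$ of $A^2$ has even entries, so it has an ordinary characteristic polynomial.

\begin{Theorem}
The following polynomial of degree $pq$ is a denominator:
\begin{equation}
P(z)=\det(z-\sigma^2-BC)^q.\tag{3.1}
\end{equation}
\end{Theorem}

\begin{proof}
Let $A=g\,\iota(a,\alpha,\xi)g^{-1}$. By (1.2) we must show that $\alpha_iP(a_i)=0$, that is, that $P(a_i)=0$ when $\alpha_i=0$. In that case $A^2-a_i$ kills the two columns of $g$ that belong to the $i$-th block. Write them as $\binom v\nu$ and $\binom\omega w$, where $\nu,\omega$ have odd entries. Each of $v,w$ has an invertible entry.

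Subtracting an odd multiple of the second column from the first, we make one entry of $\nu$ zero. The equation
$$
(a_i-\sigma^2-BC)v=(\sigma B+B\delta)\nu
$$
and Cramer's rule put $\det(a_i-\sigma^2-BC)$ in the ideal generated by the other $q-1$ entries of $\nu$. They are odd, so the $q$-th power of this ideal is zero.
\end{proof}

\ssec{3.2}
The rest of \S3 proves that (3.1) is optimal.

\begin{Theorem}
A recurrence holomorphic near $0\in\Odd(p|q)$ has order at least $pq$.
\end{Theorem}

The shifts used in \S2 are not available on odd matrices. We pass instead to $\Q(n)$ with $n=p+q$. Let $\cI\subset\C[\Q(n)]$ be the ideal of polynomials $w$ with $w(\Psi\Phi)=0$ for all matrices $\Psi$ of size $n\times(n-1)$ and $\Phi$ of size $(n-1)\times n$ over $\Lambda$. Let $\res w$ be the restriction of $w$ to $\Ev(p|q)$.

\begin{Proposition}
If $w(K)\in\cI$ has degree less than $2pq$ in $K_-$, then $\res w=0$.
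\end{Proposition}

\begin{proof}[Proof of Theorem, assuming the Proposition]
Suppose that (R) holds near $0$. Since $\tau_k$ is homogeneous of degree $2k-1$, we may replace each $s_j$ by its Taylor component of degree $2j$. Put $f=1-s_1-\dots-s_m$. By (1.1) and (R), the product $f(A)\qet(1+A)$ is a polynomial.

Write $K=(1+A)K_+$ with $A=K_-K_+^{-1}$. Then $\qet K=\qet(1+A)$. Let $\phi$ be a high power of the product of the determinants of the two diagonal blocks of $K_+$, and put
$$
w(K)=\phi(K_+)f(K_-K_+^{-1}).
$$
Both $w$ and $w\cdot\qet$ are polynomials.

At $K=g_1\diag(1,\dots,1,a+\alpha)g_2$ we have $\qet K=\qet(g_1g_2)+\alpha/a$. So $w\alpha/a$ is a polynomial in $a$, and $w$ vanishes at $a=\alpha=0$. A generic product $\Psi\Phi$ has the form $g_1\diag(1,\dots,1,0)g_2$, hence $w\in\cI$. But $\res w=\phi\ne0$, and $w$ has degree at most $2m$ in $K_-$. Therefore $m\ge pq$.
\end{proof}

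\ssec{3.3}
We first locate $\res\cI$.

\begin{Lemma}
$\res\cI\subset\bigoplus_{\mu\supseteq\rho_n}\cE_\mu$.
\end{Lemma}

\begin{proof}
The ideal $\cI$ is stable under translations, so by (B) it is a sum of spaces $\mathcal Q_\lambda$. If $\lambda$ has fewer than $n$ parts, then $\diag(1,\dots,1,0)$ fixes the vectors of weight $\lambda$ in $W_\lambda$, and so $\mathcal Q_\lambda\not\subset\cI$. Thus only partitions $\lambda\supseteq\rho_n$ occur in $\cI$.

The restriction of $\C^{n|n}$ to $\GL(p|q)$ is the sum of $V$ and its parity shift. So $W_\lambda$ restricts, up to parity, to a sum of modules $V_\mu$. Write $\mathsf P_\lambda=\sum g_{\lambda\mu}\mathsf s_\mu$. Since $\mathsf P_\lambda$ involves only odd power sums, $\mathsf P_\lambda(x,y)=\sum g_{\lambda\mu}\mathsf s_\mu(x|y)$. Hence $V_\mu$ occurs only if $g_{\lambda\mu}\ne0$. For $\lambda\supseteq\rho_n$, (C) shows that $\mathsf s_\mu$ then occurs in $\mathsf s_{\rho_n}\mathsf s_1^j$ for some $j$. So $\mu\supseteq\rho_n$.
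\end{proof}

\ssec{3.4}
The formula
$$
\langle K,Z\rangle=\str(KZ)_+=\str(K_+Z_++K_-Z_-)
$$
defines an even non-degenerate pairing on $\Q(n)$. We pair polynomials $w(K)$ with power series in $Z$ by the rule $(w,e^{\langle K,\cdot\rangle})=w(K)$. This pairing respects the bidegrees in $(K_+,K_-)$ and $(Z_+,Z_-)$. In particular, $(w,\varphi(Z_+))=(\res w,\varphi)$. On $\C[\Ev(p|q)]$ it is non-degenerate and compatible with translations, so distinct $\cE_\mu$ are orthogonal. We extend everything $\Lambda$-linearly.

For an even supermatrix $c$, let $\partial_c$ be differentiation along the vector field $Z\mapsto ZcZ$. Thus $e^{\partial_c}$ is the substitution $Z\mapsto Z(1-cZ)^{-1}$. The transpose $L_c$ of $\partial_c$ acts on functions of $K$ by
$$
L_ce^{\langle K,Z\rangle}=\langle K,ZcZ\rangle e^{\langle K,Z\rangle}.
$$
These are lowering operators of the kind familiar from Howe duality \cite{H}.

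\begin{Lemma}
The operator $L_c$ lowers the total degree by one, does not raise the degree in $K_-$, and maps $\cI$ into $\Lambda\otimes\cI$.
\end{Lemma}

\begin{proof}
The symbol $\langle K,ZcZ\rangle$ is linear in $K$ and quadratic in $Z$, and each term containing $K_-$ contains $Z_-$. This gives the first two claims.

The form $b(\Psi,\Phi)=\str(\Psi\Phi)_+$ is an even duality between the superspace of all $\Psi$ and the superspace of all $\Phi$. Let $\Delta_c$ be the constant coefficient operator in $\Psi,\Phi$ that multiplies $e^{b(\Psi,\Phi')+b(\Psi',\Phi)}$ by $b(\Psi',\Phi'c)$. By the chain rule,
$$
\Delta_ce^{b(\Psi,\Phi Z)}=\bigl(b(\Psi,\Phi ZcZ)+t\bigr)e^{b(\Psi,\Phi Z)},
$$
where $t$ is the supertrace of the operator $\Phi\mapsto\Phi Zc$. Split the entries of $\Phi$ into even and odd parts. The two diagonal blocks of this operator then coincide, so $t=0$.

Expanding in $Z$, we get $\Delta_c\bigl(w(\Psi\Phi)\bigr)=(L_cw)(\Psi\Phi)$ for every polynomial $w$. The last claim follows.
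\end{proof}

\ssec{3.5}
On functions of $Y\in\Ev(p|q)$ put $R_c=\partial_c+d\str(cY)$, where $d=p-q$ as always. Then
$$
(e^{R_c}\psi)(Y)=\Ber(1-cY)^{-d}\,\psi\bigl(Y(1-cY)^{-1}\bigr),
$$
because the right side, with $tc$ in place of $c$, is a one-parameter group with generator $R_c$.

Let $u$ and $v$ be even supermatrices of formats $(p|q)\times(q|0)$ and $(0|p)\times(p|q)$. Let $\eta$ be a $q\times p$ matrix of new odd variables. From now on
$$
c=u\eta v,
$$
and $\int\cD\eta$ is the Berezin integral over the $pq$ entries of $\eta$. Put $Y_c(Z)=\bigl(Z(1+cZ)^{-1}\bigr)_+$.

\begin{Lemma}
For every polynomial $\psi$, the series $\int\cD\eta\,(e^{R_c}\psi)(Y_c(Z))$ is homogeneous of degree $2pq$ in $Z_-$.
\end{Lemma}

\begin{proof}
Write $Z(1+cZ)^{-1}=Y+Y'$, where $Y=Y_c(Z)$. The even and odd parts of $(Y+Y')(1+cZ)=Z$ are
$$
Y=(1-Yc)Z_+-Y'cZ_-,\qquad Y'(1+cZ_+)=(1-Yc)Z_- .
$$
Eliminating $Y'$ gives $Y=(1-Yc)\Theta$, where
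$$
\Theta=Z_+-Z_-c'Z_-,\qquad c'=(1+cZ_+)^{-1}c .
$$
Hence $Y(1-cY)^{-1}=\Theta$ and
$$
(1-cY)^{-1}=1+c\Theta=(1+cZ_+)\bigl(1-(c'Z_-)^2\bigr).
$$
The matrix $c'Z_-$ is odd, so the last factor has Berezinian $1$ by (1.1).

The $p\times q$ matrix $\gamma=vZ_+u$ has odd entries. We have
$$
\Ber(1+cZ_+)=\det(1+\eta\gamma),\qquad c'=u\eta'v,\quad\text{where }\eta'=(1+\eta\gamma)^{-1}\eta .
$$
So the integrand equals $\det(1+\eta\gamma)^d\,\psi(Z_+-Z_-u\eta'vZ_-)$.

The differential of $\eta\mapsto\eta'$ is $\epsilon\mapsto(1+\eta\gamma)^{-1}\epsilon(1+\gamma\eta)^{-1}$. Since $\det(1+\gamma\eta)=\det(1+\eta\gamma)^{-1}$, its determinant is
$$
\det(1+\eta\gamma)^{-p}\det(1+\gamma\eta)^{-q}=\det(1+\eta\gamma)^{-d}.
$$
The variables are odd, so $\cD\eta'=\det(1+\eta\gamma)^d\,\cD\eta$. Our integral is therefore
$$
\int\cD\eta'\,\psi(Z_+-Z_-u\eta'vZ_-).
$$
Here each of the $pq$ entries of $\eta'$ comes with exactly two factors $Z_-$.
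\end{proof}

\ssec{3.6}
These integrals detect all the components allowed by Lemma 3.3.

\begin{Lemma}
Let $\mu\supseteq\rho_n$ and $\mu_{p+1}\le q$. Then for some $\psi,u,v$ the polynomial $\int\cD\eta\,e^{R_c}\psi$ has a non-zero component in $\Lambda\otimes\cE_\mu$.
\end{Lemma}

\begin{proof}
The content of a box $x$ in row $i$ and column $j$ is $\ct(x)=j-i$. Let $\Sigma$ act on the matrix coefficients of $Y^{\otimes j}$ by inserting the sum of all transpositions of $S_j$. On $\cE_\kappa$ it is the scalar $\sum_{x\in\kappa}\ct(x)$. Multiplication by $\str(cY)$ adds a tensor factor. The transposition of this factor with the $i$-th one replaces the $i$-th $Y$ by $YcY$. Hence $[\Sigma,\str(cY)]=\partial_c$.

It follows that the component of $R_c$ from $\cE_\kappa$ to $\cE_{\kappa\cup x}$ is $\ct(x)+d$ times the same component of multiplication by $\str(cY)$. So for $\psi\in\cE_\kappa$ with $\kappa\subset\mu$ and $|\mu/\kappa|=pq$,
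\begin{equation}
\Bigl[\int\cD\eta\,e^{R_c}\psi\Bigr]_\mu=\prod_{x\in\mu/\kappa}(\ct(x)+d)\cdot[\omega\psi]_\mu,\tag{3.2}
\end{equation}
where
$$
\omega=\int\cD\eta\,e^{\str(cY)}=\pm\prod_{i,j}(vYu)_{ij}.
$$

Regard $\omega$ as a polynomial in the entries of $u,v$. Its coefficients span a subspace of $\C[\Ev(p|q)]$ stable under translations. This subspace is non-zero: as $p\ge q$, the product $vu$ can be any $p\times q$ matrix with odd entries. Replacing $u$ by $uh$, with $h\in\GL(q;\C)$, multiplies $\omega$ by $(\det h)^p$. By Schur--Weyl duality for $(\C^q)^{\otimes pq}$, the subspace lies in $\cE_\square$, where $\square$ is the rectangle with $q$ rows and $p$ columns. So it equals $\cE_\square$.

By (A) and (3.2), it remains to find $\kappa$ such that $c^\mu_{\kappa\square}\ne0$ and $\mu/\kappa$ has no box of content $-d$. The diagram $\mu$ contains the rectangle with $p$ rows and $q$ columns. The rest of $\mu$ consists of a diagram $\nu^1\supseteq\rho_p$ to the right of it and a diagram $\nu^2\supseteq\rho_q$ below it. The contents in the first part exceed $q-p=-d$, and those in the second are less than $-d$.

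Put
$$
\pi^1=(p,p-1,\dots,p-q+1)\subset\nu^1,\qquad \pi^2=\rho_{q-1}\subset\nu^2 .
$$
These diagrams are complementary in $\square$, so $c^\square_{\pi^1\pi^2}=1$. Since $\mathsf s_{\nu^i/\pi^i}\ne0$, there is $\kappa^i\subset\nu^i$ such that $\mathsf s_{\pi^i}$ occurs in $\mathsf s_{\nu^i/\kappa^i}$. Obtain $\kappa$ from $\mu$ by replacing each $\nu^i$ by $\kappa^i$. Then $\mathsf s_{\mu/\kappa}=\mathsf s_{\nu^1/\kappa^1}\mathsf s_{\nu^2/\kappa^2}$ contains $\mathsf s_\square$, as required.
\end{proof}

\ssec{3.7. Proof of Proposition 3.2}
Let $\mathcal W$ be the space of elements of $\cI$ of degree less than $2pq$ in $K_-$. It is graded by total degree and stable under translations by $\GL(p|q)$. Suppose that $\res\mathcal W\ne0$, and let $e$ be the least degree with $\res\mathcal W_e\ne0$. By (A) and Lemma 3.3, the space $\res\mathcal W_e$ contains some $\cE_\mu$ with $\mu\supseteq\rho_n$.

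Let $w\in\mathcal W_e$. By Lemma 3.4 and the choice of $e$, we have $\res(L_c^jw)=0$ for $j\ge1$. So for every series $\varphi$ on $\Ev(p|q)$, possibly depending on $\eta$,
$$
(\res w,\varphi)=\bigl(e^{-L_c}w,\varphi(Z_+)\bigr)=\bigl(w,\varphi(Y_c(Z))\bigr).
$$
Take $\varphi=e^{R_c}\psi$ and integrate over $\eta$. The right side becomes zero by Lemma 3.5, since $w$ has degree less than $2pq$ in $K_-$. Thus $\cE_\mu$ is orthogonal to every $\int\cD\eta\,e^{R_c}\psi$. This contradicts Lemma 3.6. \qed

\section*{\S4. Description of invariant functions on $\Q(n)$ and $\Odd(p|q)$}

\ssec{4.1}
Let $\mathcal B(\Omega)$ be the algebra of $S_l$-invariant functions $h(a,\beta)$ on $\Omega\times\C^{0|l}$ with $\beta_i\,\partial h/\partial a_i=0$ for all $i$. These equations say that the coefficient of $\beta_{i_1}\cdots\beta_{i_k}$ depends locally only on $a_{i_1},\dots,a_{i_k}$; compare \cite[Theorem 3.1]{Sh}. For $S\subset\{1,\dots,d\}$ let $\tau_S$ be the ordered product of the $\tau_k$, $k\in S$.

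\begin{Theorem}
The formula
\begin{equation}
\iota^*f=\sum_S\iota^*\tau_S\cdot h_S(a;\,a_1^d\alpha_1,\dots,a_l^d\alpha_l)\tag{4.1}
\end{equation}
gives a bijection between the invariants $f$ on $M_\Omega$ and the families $h_S\in\mathcal B(\Omega)$.
\end{Theorem}

This bijection respects products, so it gives part 3) of the Main Theorem.

\begin{proof}
Let $f$ be invariant. Then $\iota^*f$ is invariant under $S_l\times\GL(d)$. For invertible $a_i$ and odd $\epsilon$, the blocks with parameters $(a_i,\alpha_i)$ and $(a_i+\epsilon\alpha_i,\alpha_i)$ are conjugate \cite[\S\S2.1, 2.2]{Sh}. So $\alpha_i\,\partial/\partial a_i$ kills $\iota^*f$. The $\iota^*\tau_k$ have the same properties. By 1.2 we can therefore write, uniquely,
$$
\iota^*f=\sum_S\iota^*\tau_S\cdot g_S(a,\alpha),\qquad g_S\in\mathcal B(\Omega).
$$

To obtain (4.1) when $d>0$, we must show that the terms of $g_S$ containing $\alpha_l$ are divisible by $a_l^d$. Work near a point with $a_l=0$. Restrict $f$ to direct sums of the first $l-1$ blocks and an arbitrary $A'\in\Odd(d+1|1)$ with spectrum in a small disc about $0$. The set of such $A'$ is stable under multiplication by scalars of modulus at most $1$. So $f$ is the locally uniform sum of its homogeneous components in $A'$. By (A), each component is a polynomial in the $\tau_k(A')$, with coefficients depending on the other blocks. On normal forms,
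$$
\tau_k(A')=\iota^*\tau_k-\sum_{i<l}\alpha_ia_i^{k-1}\quad(k\le d),\qquad
\tau_k(A')=\alpha_la_l^{k-1}\quad(k>d).
$$
Thus each component has the required divisibility, and so does the sum.

The map $f\mapsto(h_S)$ is injective by 1.2. For surjectivity it suffices to realize a single $h\in\mathcal B(\Omega)$, with $S=\emptyset$. Fix $a^0\in\Omega$. Choose disjoint discs $U_\lambda$ centred at the distinct coordinates $\lambda$ of $a^0$, with $\prod_iU_{a_i^0}\subset\Omega$.

Define $h_k$ on $U_{\lambda_1}\times\dots\times U_{\lambda_k}$ as follows. If there are distinct indices $i_1,\dots,i_k$ with $a^0_{i_j}=\lambda_j$, let $h_k(a_{i_1},\dots,a_{i_k})$ be the coefficient of $\beta_{i_1}\cdots\beta_{i_k}$ in $h$. By symmetry this does not depend on the choice of indices. If there are no such indices, put $h_k=0$.

Let $\Gamma$ be a union of smaller concentric circles, one in each disc, not passing through $0$. Set
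\begin{equation}
f=\sum_{k=0}^l\frac1{k!\,(2\pi\sqrt{-1})^k}\int_{\Gamma^k}h_k(z_1,\dots,z_k)\,T(z_1)\cdots T(z_k)\,dz_1\cdots dz_k .\tag{4.2}
\end{equation}
The rational function $T(z)$ is invariant. It is holomorphic when $z$ is non-zero and outside the spectrum: in the queer case $T=-\qet(z-A)$, and in the odd case we have the denominator (3.1). So $f$ is an invariant function on all matrices with spectrum near $a^0$. By (1.2) and Cauchy's formula, $\iota^*f=h(a;a_i^d\alpha_i)$. Since $\iota^*$ is injective on invariants, the functions obtained for different $a^0$ glue together.
\end{proof}

\ssec{4.2}
Define $s_1,\dots,s_N$ by writing (2.1) or (3.1) as $P=z^N-\sum s_jz^{N-j}$.

\begin{Theorem}
Let $f$ be an invariant on $M_\Omega$. Near every point,
$$
f=\check f(s_1,\dots,s_N,\tau_1,\dots,\tau_{N+d})
$$
with $\check f$ holomorphic. If $\Omega=\C^l$, this holds on all of $M$ with an entire $\check f$, which can be taken polynomial when $f$ is a polynomial.
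\end{Theorem}

\begin{proof}
On $\C^{N|N}$, with coordinates $x_j,\zeta_j$, put
$$
\check P=z^N-\sum x_jz^{N-j},\qquad
\check T=\check P^{-1}\Bigl[\check P\sum_{k=1}^N\zeta_kz^{-k}\Bigr]_{\ge0},
$$
where the bracket denotes the polynomial part in $z$. Since $P$ is a denominator, the substitution $x_j=s_j$, $\zeta_j=\tau_{d+j}$ turns $\check T$ into $T$.

By Theorem 4.1 we may assume that $f$ is given by (4.2), where $a^0$ is the spectrum of the given point. Choose $\Gamma$ to miss the roots of $P$ at this point. Replacing $T$ by $\check T$ in (4.2) defines $\check f$.

If $\Omega=\C^l$, take for $h_k$ the coefficient of $\beta_1\cdots\beta_k$ in $h$, which is an entire function of $k$ variables. Take for $\Gamma$ a circle enclosing all the roots of $\check P$. The resulting $\check f$ is entire, and it represents $f$ by the same computation. If $f$ is a polynomial, so are the $h_k$. The integrals are then polynomials in the coefficients of $\check T$ at infinity, which are polynomials in $x,\zeta$.
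\end{proof}

The Main Theorem is proved.

\ssec{4.3}
Shander shows that $\tau_1,\dots,\tau_{2n}$ determine all invariants for matrices in general position with a given spectrum \cite[\S4.5]{Sh}. Without these two assumptions we have the following.

\begin{Corollary}
$1)$ Let $\Lambda$ be any supercommutative $\C$-superalgebra. If two $\Lambda$-points of $M$ have the same $\tau_1,\dots,\tau_{2N+d}$, then all their $\tau_k$ agree. On $\Q(n)$ the number $2N=n(n+1)$ cannot be lowered.

$2)$ The entire invariants on $\Q(n)$ cannot all be expressed holomorphically through fewer than $n(n+1)/2$ odd entire invariants and any finite set of even holomorphic functions.
\end{Corollary}

\begin{proof}
1) Let $P,T$ and $P',T'$ belong to the two points. Then $PP'(T-T')$ is a polynomial in $z$ that involves only negative powers of $z$. So it is zero, and $T=T'$ because $PP'$ is monic.

For sharpness apply Proposition 2.4 at the origin of $\Q(n)\times\Q(n)$, where $\Pi_0=z^{2N}$. It shows that $\tau_{2N}$ is non-zero in
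$$
\Lambda=\C[\Q(n)\times\Q(n)]/(\tau_1,\dots,\tau_{2N-1}).
$$
Let $X_1+\xi_1$ and $X_2+\xi_2$ be the two coordinate matrices. The $\Lambda$-points $X_1+\xi_1$ and $X_2-\xi_2$ have the same $\tau_k$ for $k<2N$, and different $\tau_{2N}$.

2) By Theorem 4.2, the odd invariants used would lie in the ideal $J\subset\cO_0$. They would also generate $J$, because the $\tau_k$ are odd. Now apply Theorem 2.5.
\end{proof}

\section*{\S5. Examples}

\ssec{5.1}
For $A=(x_{ij}+\xi_{ij})\in\Q(2)$, the definition in 2.1 gives
$$
D(A)=x_{11}x_{22}^2-x_{22}(x_{12}x_{21}+\xi_{12}\xi_{21})+\xi_{22}(x_{12}\xi_{21}-x_{21}\xi_{12}).
$$
So $D(z-A)$ is a cubic denominator. The quadratic one in \cite[\S5.2]{Sh} has poles along the discriminant.

\ssec{5.2}
We have $N(X)=n$ exactly when $X$ has a cyclic vector. So a recurrence of Shander's order $n$ exists near every cyclic matrix, and near no other. If $X$ is semisimple with multiplicities $m_i$, then $N(X)=\sum m_i(m_i+1)/2$. For the nilpotent types $(3)$, $(2,1)$ and $(1,1,1)$ the least orders are $3$, $4$ and $6$.

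\ssec{5.3}
On $\Odd(1|1)$ formula (3.1) gives $P=z-BC$, in agreement with $\tau_k=(\sigma+\delta)(BC)^{k-1}$. By Theorem 4.1, the algebras of invariants of $\Q(n)$ and $\Odd(n|n)$ are isomorphic over every $\Omega$. Nevertheless the least orders, $n(n+1)/2$ and $n^2$, differ for all $n\ge2$.

\section*{\S6. Conclusion}

The description of invariants by finitely many traces and auxiliary even functions holds on all of $\Q(n)$ and $\Odd(p|q)$, with polynomial auxiliary functions, and the order of the recurrence it uses is optimal.

Two finer questions are answered here for $\Q(n)$ only. On $\Odd(p|q)$ we have not found the least order near each non-zero matrix. We also do not claim that the numbers $N+d$ and $2N+d$ of traces in 4.2 and 4.3 are optimal there, since the argument of \S3 uses the whole recurrence and does not apply to a single relation between the traces.

\end{document}
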